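\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\usepackage{hyperref}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.5em}{}[.]

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Ki}{\mathcal{K}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Cs}{\mathrm{C}^*}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Tr}{Tr}
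\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\GL}{GL}

\title{An elementary proof of selflessness and pure infiniteness for $\Cs$-algebras associated with extreme boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Flores and Gondek proved that inducing a centrally extendable character from a generic stabilizer of an extreme boundary yields a selfless $\Cs$-algebra, which is either purely infinite or monotracial with stable rank one and strict comparison. We give a short proof of the whole theorem from first principles. Simplicity, uniqueness of the trace, strict comparison and pure infiniteness all come from one norm estimate. Stable rank one comes from a triangular $2\times2$ matrix, and selflessness from a Schur complement. No Pimsner algebras, structure theorems for free products or boundary maps are needed.
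\end{abstract}

\section{Introduction}

Since the work of Powers \cite{Po75}, contracting dynamics has been a main source of information about group $\Cs$-algebras. Topologically free boundary actions detect the simplicity of $\Cs_r\Gamma$ \cite{KK17}, and Kalantar and Scarparo \cite{KS22} showed that boundary actions with large stabilizers still produce simple $\Cs$-algebras, through quasi-regular representations. Finer properties, notably strict comparison for $\Cs_r\mathbb F_n$ \cite{AGKEP25}, were reached by way of the following notion of Robert. A \emph{$\Cs$-probability space} is a unital $\Cs$-algebra with a state whose GNS representation is faithful, and $\star$ denotes the reduced free product.

\begin{defn}[\cite{Ro25}]\label{selfless}
A $\Cs$-probability space $(\A,\varphi)$ with $\A\neq\C$ is \emph{selfless} if, for some ultrafilter $\UU$, there is a state-preserving embedding $(\A,\varphi)\star(\A,\varphi)\to(\A^\UU,\varphi^\UU)$ that restricts to the diagonal embedding on the first factor.
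\end{defn}

Ozawa \cite{Oz25} proved that $\Cs_r\Gamma$ is selfless whenever $\Gamma$ is infinite and has a topologically free extreme boundary, and he isolated a sufficient condition called Property PHP (Definition \ref{php}). Flores and Gondek \cite[Theorem 1.5]{FG26} removed topological freeness. This article gives a new proof of their theorem; the terminology is recalled in Section \ref{prelim}.

\begin{thm}[see Theorems \ref{finite}, \ref{infinite} and \ref{selfthm}]\label{main}
Let $X$ be an extreme $\Gamma$-boundary with $\#X>2$, and let $N$ be the kernel of the action. Let $x\in X_0$, let $\chi:\Gamma_x\to\mathbb T$ be a centrally extendable character, and let $\A$ be the $\Cs$-algebra generated by $\Ind_{\Gamma_x}^\Gamma\chi$, with canonical vector state $\varphi$. Then $(\A,\varphi)$ has Property \textup{PHP} and is selfless. Moreover:
\begin{enumerate}
\item[\textup{(i)}] If $\Gamma/N\curvearrowright X$ is topologically free, then $\A$ is simple and monotracial, with stable rank one and strict comparison. If $\Gamma\curvearrowright X$ is topologically free, then also $\A=\Cs_r\Gamma$.
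\item[\textup{(ii)}] If $\Gamma/N\curvearrowright X$ is not topologically free, then $\A$ is simple and purely infinite.
\end{enumerate}
\end{thm}

In \cite[Theorem 1.5]{FG26} the dichotomy is stated with $\Gamma$ in place of $\Gamma/N$. The two statements agree for faithful actions. In general the kernel must be divided out, as it is in \cite[Theorem 3.12]{FG26}: the action of $\mathbb F_2\times\Z$ on $\partial\mathbb F_2$ through the first factor is not topologically free, yet $\chi=1$ gives $\A=\Cs_r\mathbb F_2$.

Property PHP is the easy part of the theorem, and our verification of it is a condensed form of the one in \cite[Section 4]{FG26}. The weight of the known proof lies in what is quoted afterwards. Selflessness is deduced from PHP \cite[Theorem 14]{Oz25}, \cite[Theorem 3.3]{HKEPR25} by building a semicircular element, invoking the universal property of a Toeplitz--Pimsner algebra, and changing the second free factor by \cite[Theorem 2.6]{Ro25}. The more direct criterion of Klisse and Pagliero \cite{KP26} rests instead on Hasegawa's Cuntz--Pimsner model \cite{Ha16}, and hence on gauge-invariant uniqueness. On either route, (i) and (ii) are then imported from the structure theory of infinite reduced free products, through \cite[Theorem 3.1]{Ro25} and, for non-faithful states, \cite{Go26}. In addition, \cite{FG26} uses the Furstenberg boundary to exclude traces.

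We use none of these results. Beyond basic $\Cs$-algebra theory, our only tools are Arveson's extension theorem and multiplicative domains.

The first half of the argument proves (i) and (ii) without free products or ultrapowers. Its main step, Proposition \ref{comparison}, says that $\varphi$ governs Cuntz comparison \emph{whether or not it is a trace}. This gives strict comparison when $\varphi$ is a trace, and pure infiniteness when $\varphi$ is not faithful. The splitting of unitaries used there is that of Haagerup and Pisier \cite{HP93}, as in \cite{Oz25}, and the idea of comparing elements through a lower bound for a circular-type operator goes back to Haagerup and Thorbj{\o}rnsen \cite{HT99}. For stable rank one we follow the strategy of Dykema, Haagerup and R{\o}rdam \cite{DHR97}, but read off their spectral radius bound from a triangular matrix.

The second half proves selflessness by showing that $\A$ and one unitary conjugate of $\A$ play ping-pong. The ping-pong principle we need (Proposition \ref{pingpong}) is essentially the scalar case of a result of Hasegawa \cite[Section 4.2]{Ha16}, and its use for selflessness is due to Klisse and Pagliero \cite[Theorems A and B]{KP26}. Our contribution here is a short proof of that principle. It combines Pisier's linearization trick \cite{Pi96} with a form of the subordination identity of free probability (see \cite{BMS13}), in the spirit of Lehner's norm formulas \cite{Le99}.

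For completeness, we end by deducing the application to Thompson--Stein groups in \cite[Theorem 1.6]{FG26}. It does not depend on selflessness.

\begin{cor}[see Corollary \ref{TS}]
For the Thompson--Stein groups $F\leq T$, the $\Cs$-algebra $\Cs_{\lambda_{T/F}}T$ is simple and purely infinite.
\end{cor}

\section{Preliminaries}\label{prelim}

\subsection*{Topological dynamics}
Let a countable discrete group $\Gamma$ act on a compact Hausdorff space $X$. We write $\Fix(g)$ for the fixed set of $g$, $\Gamma_x$ for the stabilizer of $x$, and $\Gamma_x^\circ$ for the subgroup of elements that act trivially near $x$. The action is \emph{topologically free} if $\Fix(g)$ has empty interior for every nontrivial $g$. The set of continuity points of $x\mapsto\Gamma_x\in\{0,1\}^\Gamma$ is
\[
X_0=X\setminus\bigcup_{g\in\Gamma}\partial\Fix(g)=\{x\in X:\Gamma_x=\Gamma_x^\circ\},
\]
which is dense by Baire's theorem. We call $X$ an \emph{extreme boundary} if every proper closed subset can be moved by $\Gamma$ into every nonempty open subset. All orbits are then dense. If also $\#X>2$, then no point $y$ is isolated, because $X\setminus\{y\}$ cannot be moved into $\{y\}$.

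\subsection*{Comparison of positive elements}
Let $\A$ be a unital $\Cs$-algebra. We identify $\M_n(\A)$ with $\M_n\otimes\A$, and compare matrices of different sizes by padding with zeros. For positive matrices $a,b$ over $\A$, write $a\precsim b$ if $a$ is a norm limit of elements $y^*by$. This relation is transitive, and it holds when $a\leq b$ or when $a$ is a positive power of $b$. A unital $\Cs$-algebra $\A\neq\C$ is \emph{simple and purely infinite} exactly when $1\precsim b$ for every nonzero $b\in\A_+$. It has \emph{stable rank one} if its invertible group $\GL(\A)$ is dense.

Let $\Tr$ and $\tr$ be the usual and the normalized trace on $\M_n$. For a state $\rho$ on $\A$, put
\[
\rho^{(n)}=\mathrm{id}\otimes\rho:\M_n(\A)\to\M_n,\qquad d_\rho(a)=\lim_{k\to\infty}(\Tr\otimes\rho)(a^{1/k})\quad(a\in\M_n(\A)_+).
\]
Thus $d_\rho(a)$ is the mass of $(0,\infty)$ under the spectral measure of $a$ with respect to $\Tr\otimes\rho$. If $\rho$ is a trace, then $a\precsim b$ implies $d_\rho(a)\leq d_\rho(b)$, and $\A$ has \emph{strict comparison} with respect to $\rho$ if $d_\rho(a)<d_\rho(b)$ implies $a\precsim b$.

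\subsection*{Reduced free products}
For $i=1,2$, let $(\A_i,\varphi_i)$ be a $\Cs$-probability space acting on its GNS space $\Hi_i=\C\Omega\oplus\Hi_i^\circ$, where $\Omega$ is the cyclic vector. Set
\[
\F=\C\Omega\oplus\bigoplus_{k\geq1}\ \bigoplus_{i_1\neq i_2,\dots,i_{k-1}\neq i_k}\Hi_{i_1}^\circ\otimes\dots\otimes\Hi_{i_k}^\circ .
\]
The algebra $\A_i$ acts on $\F$ by $a(\eta\otimes w)=a\eta\otimes w$. Here $\eta\in\Hi_i$, the word $w$ does not begin in $\Hi_i^\circ$, and $\Omega$ is treated as the empty word. These two actions generate $(\A_1,\varphi_1)\star(\A_2,\varphi_2)$, whose state is given by the cyclic vector $\Omega$. It is the only state that vanishes on all alternating products of elements of $\ker\varphi_1$ and $\ker\varphi_2$. See \cite[Section 4.7]{BO08}.

\subsection*{Induced representations}
From now on, $X,N,x,\chi,\A,\varphi$ are as in Theorem \ref{main}. That $\chi$ is \emph{centrally extendable} means that it extends to a conjugation-invariant function on $\Gamma$. The representation $\pi=\Ind_{\Gamma_x}^\Gamma\chi$ acts on an orthogonal sum of lines
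\[
\Hi=\bigoplus_{y\in\Gamma x}L_y,\qquad L_{kx}=\C\pi(k)\xi,
\]
where $\xi$ is a unit vector with $\pi(h)\xi=\chi(h)\xi$ for $h\in\Gamma_x$. The algebra $\A$ is the closure of $\A_0=\operatorname{span}\pi(\Gamma)$, and $\varphi=\langle\,\cdot\,\xi,\xi\rangle$. Since $\xi$ is cyclic and $\dim\Hi>1$, the pair $(\A,\varphi)$ is a $\Cs$-probability space with $\A\neq\C$. For $U\subset X$, let $E_U$ be the projection onto $\bigoplus_{y\in U\cap\Gamma x}L_y$, so that $\pi(g)E_U\pi(g)^*=E_{gU}$. Let $\mathcal N$ be the set of open neighborhoods of $x$, directed by reverse inclusion.

\begin{lem}\label{local}
\begin{enumerate}
\item[\textup{(a)}] If $a\in\A_0$, then $E_UaE_U=\varphi(a)E_U$ for all small enough $U\in\mathcal N$. Consequently, for every $a\in\M_n(\A)$,
\[
\lim_{U\in\mathcal N}\big\|(1\otimes E_U)\big(a-\varphi^{(n)}(a)\otimes1\big)(1\otimes E_U)\big\|=0 .
\]
\item[\textup{(b)}] For $U\in\mathcal N$ and $m\geq1$, there are unitaries $u_1,\dots,u_m\in\A$ and pairwise orthogonal projections $p_1,q_1,\dots,p_m,q_m\leq E_U$ in $\BB(\Hi)$ with $u_i(1-q_i)u_i^*=p_i$.
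\end{enumerate}
\end{lem}

\begin{proof}
(a) By linearity and density, it suffices to treat $a=\pi(g)$. If $gx\neq x$, then $gU\cap U=\emptyset$ for small $U$, and both sides vanish. If $gx=x$, then $U\subset\Fix(g)$ for small $U$, as $x\in X_0$. For $kx\in U$ we then have $k^{-1}gk\in\Gamma_x$, so
\[
\pi(g)\pi(k)\xi=\chi(k^{-1}gk)\pi(k)\xi=\chi(g)\pi(k)\xi=\varphi(a)\pi(k)\xi .
\]

(b) As $X$ has no isolated points, $U$ contains disjoint nonempty open sets $V_1,W_1,\dots,V_m,W_m$. Choose $t_i\in\Gamma$ with $t_i(X\setminus W_i)\subset V_i$, and put $u_i=\pi(t_i)$, $q_i=E_{W_i}$ and $p_i=E_{t_i(X\setminus W_i)}$.
\end{proof}

\section{Simplicity, comparison and traces}

We start with the main estimate. Note that $\varphi$ is not assumed to be tracial or faithful.

\begin{prop}\label{comparison}
If $a,b\in\M_n(\A)_+$ and $d_\varphi(a)<d_\varphi(b)$, then $a\precsim b$.
\end{prop}

\begin{proof}
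It suffices to prove that $a_0=(a-\epsilon)_+\precsim b$ for each $\epsilon>0$. Consider the positive contractions $e=\min(a/\epsilon,1)$ and $f=(b/\|b\|)^{1/k}$. Then $ea_0=a_0$, and for large $k$ the hypothesis gives
\[
\alpha:=(\tr\otimes\varphi)(e^2)<(\tr\otimes\varphi)(f^2)=:\beta .
\]
We will find $c\in\M_n(\A)$ such that $fc$ is bounded below on the vectors fixed by $e$.

Fix $\delta>0$ with $\alpha+\delta<\beta-2\delta$. Choose $U\in\mathcal N$ so that the norm in Lemma \ref{local}(a) is at most $\delta$ for both $e^2$ and $f^2$. Let $w_1,\dots,w_m$, with $m\geq1/\delta$, be a list in which every signed permutation matrix of size $n$ occurs equally often. These matrices form a group with scalar commutant, so
\[
\frac1m\sum_iw_i^*yw_i=\frac1m\sum_iw_iyw_i^*=\tr(y)1\qquad(y\in\M_n).
\]
Take $u_i,p_i,q_i$ from Lemma \ref{local}(b), and set
\[
S=\frac1{\sqrt m}\sum_iw_i\otimes p_iu_i,\qquad R=\frac1{\sqrt m}\sum_iw_i\otimes u_iq_i .
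\]
Since $p_iu_i+u_iq_i=u_i$, the sum $c=S+R$ lies in $\M_n(\A)$. For $y\in\M_n$ with $0\leq y\leq1$, the orthogonality of the projections gives
\begin{align*}
S^*(y\otimes1)S&=\frac1m\sum_iw_i^*yw_i\otimes(1-q_i)\geq\tr(y)-\frac1m,\\
R(y\otimes1)R^*&=\frac1m\sum_iw_iyw_i^*\otimes(1-p_i)\leq\tr(y).
\end{align*}
The two equalities, with $y=1$, show that $S$ and $R$ are contractions. Moreover, $S=(1\otimes E_U)S$ and $R=R(1\otimes E_U)$. Taking $y=\varphi^{(n)}(f^2)$ in the first line and $y=\varphi^{(n)}(e^2)$ in the second, we obtain from the choice of $U$ that
\[
S^*f^2S\geq\beta-2\delta,\qquad Re^2R^*\leq\alpha+\delta .
\]
Put $\gamma=\sqrt{\beta-2\delta}-\sqrt{\alpha+\delta}>0$. Every $\eta\in\C^n\otimes\Hi$ with $e\eta=\eta$ now satisfies
\[
\|fc\eta\|\geq\|fS\eta\|-\|Re\eta\|\geq\gamma\|\eta\| .
\]
This applies to the range of $a_0^{1/2}$, so $\gamma^2a_0\leq a_0^{1/2}c^*f^2c\,a_0^{1/2}\precsim f^2\precsim b$.
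\end{proof}

\begin{cor}\label{simple}
For every nonzero $b\in\A_+$ there is $n$ with $1\precsim 1_n\otimes b$; in particular, $\A$ is simple. Any tracial state on $\A$ equals $\varphi$.
\end{cor}

\begin{proof}
As $\xi$ is cyclic, there is $y\in\A$ with $\varphi(y^*by)>0$. For large $n$ we have $d_\varphi(1)=1<n\,d_\varphi(y^*by)$, so $1\precsim1_n\otimes y^*by\precsim1_n\otimes b$. Thus the closed ideal generated by $b$ contains $1$.

Let $\sigma$ be a tracial state and $a\in\A_+$. If $d_\varphi(a)<k/n$, then $1_n\otimes a\precsim1_k\otimes1$, whence $d_\sigma(a)\leq k/n$. So $d_\sigma\leq d_\varphi$ on $\A_+$. Since $\rho(a)=\int_0^\infty d_\rho((a-t)_+)\,dt$ for every state $\rho$, the functional $\varphi-\sigma$ is positive. It vanishes at $1$, so it is zero.
\end{proof}

\begin{prop}\label{sr}
If $\varphi$ is a trace, then $\A$ has stable rank one.
\end{prop}

\begin{proof}
Write $\|a\|_2=\varphi(a^*a)^{1/2}=\varphi(aa^*)^{1/2}$. We first show that
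\begin{equation}\label{dist}
\dist(a,\GL(\A))\leq\|a\|_2\qquad(a\in\A).
\end{equation}
By continuity we may take $a\in\A_0$. Choose $U$ so that the identity in Lemma \ref{local}(a) holds for $a$, $a^*a$ and $aa^*$, and take $u,p,q$ from Lemma \ref{local}(b) with $m=1$. As $(1-p)u=uq$ and $qap=\varphi(a)qp=0$, we have
\[
(1-p)uap=0,\qquad\|uap\|^2=\|pa^*ap\|\leq\|a\|_2^2,\qquad\|(1-p)ua\|^2=\|qaa^*q\|\leq\|a\|_2^2 .
\]
So $ua$ is upper triangular on $p\Hi\oplus(1-p)\Hi$, with diagonal entries of norm at most $\|a\|_2$. For $t>\|a\|_2$, the element $a-tu^*=u^*(ua-t)$ is therefore invertible in $\BB(\Hi)$, and hence in $\A$. This proves \eqref{dist}.

One can now conclude by a theorem of R{\o}rdam \cite{Ror88}, as in \cite{DHR97}; here is a direct version of that step. Given $a\in\A$ and $\epsilon>0$, put $h=(|a|-\epsilon)_+$ and $b=a(h+\epsilon)^{-1}$. Then
\[
\|b\|\leq1,\qquad b^*bh=h,\qquad\|a-bh\|\leq\epsilon .
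\]
There is $y\in\GL(\A)$ with $\|y-b\|<1$. Indeed, if $\|b\|_2<1$, this follows from \eqref{dist}. If $\|b\|_2=1$, then $b$ is unitary, because a trace on a simple algebra is faithful. Now $yh=(1+(y-b)b^*)bh$, and $1+(y-b)b^*$ is invertible. Thus $bh\in\GL(\A)h$, and this set lies in $\overline{\GL(\A)}$ because $h\geq0$. As $\epsilon$ was arbitrary, $a\in\overline{\GL(\A)}$.
\end{proof}

\begin{thm}\label{finite}
If $\Gamma/N\curvearrowright X$ is topologically free, then $\A$ is simple, $\varphi$ is its unique tracial state, and $\A$ has stable rank one and strict comparison with respect to $\varphi$. If $\Gamma\curvearrowright X$ is topologically free, then $\A=\Cs_r\Gamma$.
\end{thm}

\begin{proof}
Here $\Gamma_x=\Gamma_x^\circ=N$. The function $\varphi\circ\pi$ equals $\chi$ on this normal subgroup and vanishes elsewhere, so it is conjugation-invariant. Hence $\varphi$ is a trace, and the three preceding results apply. If $\Gamma$ acts topologically freely, then $\Gamma_x$ is trivial and $\pi$ is the regular representation.
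\end{proof}

\section{Pure infiniteness and selflessness}

The other half of the dichotomy also follows from Proposition \ref{comparison}.

\begin{thm}\label{infinite}
If $\Gamma/N\curvearrowright X$ is not topologically free, then $\A$ is simple and purely infinite.
\end{thm}

\begin{proof}
Some $g\notin N$ fixes a nonempty open set pointwise. Since $\Gamma x$ is dense, we may conjugate $g$ so that $gx=x$. By density again, $g$ moves some point of $\Gamma x$. Hence $a=|\pi(g)-\chi(g)|^2$ is nonzero, while $a\xi=0$ and so $d_\varphi(a)=0$. By Corollary \ref{simple}, $1\precsim1_n\otimes a$ for some $n$. Given a nonzero $b\in\A_+$, choose $y\in\A$ with $\varphi(y^*by)>0$. Then $d_\varphi(1_n\otimes a)=0<d_\varphi(y^*by)$, and Proposition \ref{comparison} gives
\[
1\precsim1_n\otimes a\precsim y^*by\precsim b.\qedhere
\]
\end{proof}

We turn to selflessness. In the next two statements, $(\B,\psi)=(\A_1,\varphi_1)\star(\A_2,\varphi_2)$ is the reduced free product of two arbitrary $\Cs$-probability spaces. Each element of the operator system $\A_1+\A_2\subset\B$ is uniquely of the form $c+a_1+a_2$ with $c\in\C$ and $a_i\in\ker\varphi_i$, because its compressions to $\C\Omega$ and $\Hi_i$ are $c$ and $c+a_i$.

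We write $z>0$ when $z$ is positive and invertible. Recall that if $z=\left(\begin{smallmatrix}r&v^*\\ v&t\end{smallmatrix}\right)>0$, then $t>0$, and the \emph{Schur complement} $r-v^*t^{-1}v$ is the inverse of the upper left corner of $z^{-1}$.

\begin{lem}\label{schur}
Let $z\in\M_n(\A_1+\A_2)$ with $z>0$. There are $s>0$ in $\M_n$ and $b_i>0$ in $\M_n(\A_i)$ such that
\[
z=b_1+b_2-s\qquad\text{and}\qquad\varphi_1^{(n)}(b_1^{-1})=\varphi_2^{(n)}(b_2^{-1})=s^{-1}.
\]
\end{lem}

\begin{proof}
Write $z=c+a_1+a_2$ with $c\in\M_n$ and $a_i\in\M_n(\ker\varphi_i)$. We suppress the tensor factor $\C^n$ from all Hilbert spaces. Let $\F_i\subset\F$ be the closed span of the words whose \emph{last} letter lies in $\Hi_i^\circ$. Then $\F_2$ reduces $\A_1$ and $\F_1$ reduces $\A_2$, so
\[
z=\begin{pmatrix}c&v_1^*&v_2^*\\ v_1&z_1&0\\ v_2&0&z_2\end{pmatrix}\quad\text{on}\quad\F=\C\Omega\oplus\F_1\oplus\F_2 .
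\]
Put $k_i=v_i^*z_i^{-1}v_i\in\M_n$. The Schur complement $s=c-k_1-k_2$ is the inverse of the compression of $z^{-1}$ to $\C\Omega$; in particular, $s>0$.

Splitting off the last letter when it lies in $\Hi_1^\circ$ identifies $\F$ with $(\C\Omega\oplus\F_2)\otimes\Hi_1$. In this picture $\A_2$ acts on the first tensor factor only. So does $\A_1$ on $\F_2\otimes\Hi_1$, whereas on $\Omega\otimes\Hi_1=\Hi_1$ it acts by its GNS representation. Hence
\[
z=\begin{pmatrix}c+a_1&v_2^*\otimes1\\ v_2\otimes1&z_2\otimes1\end{pmatrix}\quad\text{on}\quad\F=\Hi_1\oplus(\F_2\otimes\Hi_1).
\]
This time the Schur complement is $b_1=c+a_1-k_2\in\M_n(\A_1)$. As $\A_1$ acts faithfully on $\Hi_1$, we get $b_1>0$, and $b_1^{-1}$ acts on $\Hi_1$ as the compression of $z^{-1}$. Compressing further to $\C\Omega$ gives $\varphi_1^{(n)}(b_1^{-1})=s^{-1}$. By symmetry the same holds for $b_2=c+a_2-k_1$. Finally, $b_1+b_2-s=z$.
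\end{proof}

\begin{prop}[Ping-pong; cf.\ \cite{Ha16,KP26}]\label{pingpong}
Let $\D$ be a unital $\Cs$-algebra, $\theta_i:\A_i\to\D$ unital $*$-homomorphisms, and $e_1,e_2\in\D$ projections such that
\[
e_1+e_2\geq1\qquad\text{and}\qquad e_i\theta_i(a)e_i=\varphi_i(a)e_i\quad(a\in\A_i,\ i=1,2).
\]
Then $\theta_1$ and $\theta_2$ extend to a $*$-homomorphism $\theta:\B\to\D$. If $\omega$ is a state on $\D$ with $\omega(e_1)=\omega(e_2)=1$, then $\omega\circ\theta=\psi$ and $\theta$ is injective.
\end{prop}

\begin{proof}
Let $\theta_0:\A_1+\A_2\to\D$ be the linear map extending $\theta_1$ and $\theta_2$. We use the same symbols for matrix amplifications. Let $z,s,b_1,b_2$ be as in Lemma \ref{schur}. The element $y_i=\theta_i(b_i)^{-1/2}(s^{1/2}\otimes e_i)$ satisfies
\[
y_i^*y_i=s^{1/2}\varphi_i^{(n)}(b_i^{-1})s^{1/2}\otimes e_i=1\otimes e_i .
\]
So $y_iy_i^*\leq1$, that is, $s\otimes e_i\leq\theta_i(b_i)$. Therefore
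\[
\theta_0(z)=\theta_1(b_1)+\theta_2(b_2)-s\otimes1\geq s\otimes(e_1+e_2-1)\geq0 .
\]
As $n$ and $z>0$ were arbitrary, $\theta_0$ is unital and completely positive. Represent $\D$ faithfully and unitally on a Hilbert space $\Ki$. By Arveson's theorem \cite[Theorem 1.6.1]{BO08}, $\theta_0$ extends to a unital completely positive map $\theta:\B\to\BB(\Ki)$. Its multiplicative domain
\[
\{b\in\B:\theta(b^*b)=\theta(b)^*\theta(b),\ \theta(bb^*)=\theta(b)\theta(b)^*\}
\]
is a $\Cs$-algebra on which $\theta$ is multiplicative \cite[Proposition 1.5.7]{BO08}, and it contains $\A_1$ and $\A_2$. So $\theta$ is a $*$-homomorphism, and its range lies in $\D$.

Now pass to the GNS representation of $\omega$, whose cyclic vector $\zeta$ is fixed by $e_1$ and $e_2$. For $a\in\ker\varphi_i$, the operator $\theta_i(a)$ maps the range of $e_i$ into the range of $1-e_i$, which lies in the range of $e_{3-i}$. By induction, an alternating product of such operators sends $\zeta$ into the range of $1-e_1$ or of $1-e_2$, hence to a vector orthogonal to $\zeta$. Thus $\omega\circ\theta=\psi$. In particular $\psi$ vanishes on the ideal $\ker\theta$, which is therefore zero, since the GNS representation of $\psi$ is faithful.
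\end{proof}

We return to $(\A,\varphi)$. The following property is part of Theorem \ref{main}, although we deduce nothing from it.

\begin{defn}[\cite{Oz25,HKEPR25}]\label{php}
The pair $(\A,\varphi)$, with $\A\subset\BB(\Hi)$, has \emph{Property PHP} if for every finite $F\subset\ker\varphi$, $\epsilon>0$ and $m\geq1$ there are unitaries $u_i\in\A$ and projections $P_i^+\leq P_i$ in $\BB(\Hi)$, $1\leq i\leq m$, such that the $P_i$ are pairwise orthogonal and, for all $i,j$ and $a\in F$,
\[
u_iP_i^+u_i^*\leq P_i^+,\qquad u_i(1-P_i)u_i^*\leq P_i^+,\qquad\|P_iaP_j\|<\epsilon .
\]
\end{defn}

\begin{thm}\label{selfthm}
The pair $(\A,\varphi)$ has Property \textup{PHP} and is selfless.
\end{thm}

\begin{proof}
For PHP, use Lemma \ref{local}(a) to choose $U$ with $\|E_UaE_U\|<\epsilon$ for $a\in F$. Take $u_i,p_i,q_i$ from Lemma \ref{local}(b), and put $P_i^+=p_i$ and $P_i=p_i+q_i\leq E_U$. All conditions hold, since both $P_i^+$ and $1-P_i$ lie under $1-q_i$.

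For selflessness, let $U\in\mathcal N$. The closed set $(X\setminus U)\cup\{x\}$ is proper because $x$ is not isolated, so it is contained in $t_UU$ for some $t_U\in\Gamma$. In other words,
\begin{equation}\label{cover}
U\cup t_UU=X\qquad\text{and}\qquad x\in U\cap t_UU .
\end{equation}
Let $\UU$ be an ultrafilter on $\mathcal N$ containing all tails. Equip $\D=\BB(\Hi)^\UU$ with the ultrapower $\omega$ of the vector state of $\xi$, which extends $\varphi^\UU$. Put
\[
u=(\pi(t_U))_U\in\A^\UU,\qquad e_1=(E_U)_U,\qquad e_2=ue_1u^*=(E_{t_UU})_U .
\]
Let $\theta_1:\A\to\A^\UU\subset\D$ be the diagonal embedding, and let $\theta_2=u\theta_1(\cdot)u^*$. Lemma \ref{local}(a) gives $e_1\theta_1(a)e_1=\varphi(a)e_1$, and conjugating by $u$ gives $e_2\theta_2(a)e_2=\varphi(a)e_2$. By \eqref{cover}, we have $e_1+e_2\geq1$ and $\omega(e_1)=\omega(e_2)=1$. Proposition \ref{pingpong} now yields a state-preserving embedding of $(\A,\varphi)\star(\A,\varphi)$ extending $\theta_1$ and $\theta_2$. Its range lies in $\A^\UU$, as Definition \ref{selfless} requires.
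\end{proof}

This completes the proof of Theorem \ref{main}.

\section{An application: the Thompson--Stein groups}

The reduction in this section follows \cite[Lemma 2.2 and Proposition 5.2]{FG26}.

\begin{defn}[\cite{St92}]
Fix a nontrivial multiplicative subgroup $\Lambda\leq\R_{>0}$, an additive subgroup $M\leq\R$ with $\Lambda M=M$, and $1\leq\ell\in M$. The group $T$ consists of the piecewise linear homeomorphisms of $\R/\ell\Z$ that preserve $M/\ell\Z$, have slopes in $\Lambda$, and have finitely many breakpoints, all in $M/\ell\Z$. The group $F$ is the stabilizer $T_0$. As everywhere in this article, the groups are taken to be countable.
\end{defn}

\begin{cor}\label{TS}
The $\Cs$-algebra generated by the quasi-regular representation $\lambda_{T/F}$ is simple and purely infinite.
\end{cor}

\begin{proof}
Let $L\in M\cap(0,\ell)$, and let $r\in\Lambda$ satisfy $r<1$ and $L+rL<\ell$. The map fixing $0$ with slopes $r,r^{-1},1$ on $[0,L]$, $[L,L+rL]$, $[L+rL,\ell]$ is a nontrivial element of $T$. It fixes an arc pointwise and shrinks $[0,L]$ to $[0,rL]$, which can be made arbitrarily short. Since $T$ also contains the rotations by the dense group $M$, the circle $X=\R/\ell\Z$ is a faithful extreme $T$-boundary that is not topologically free. Fix $x\in X_0$. By Theorem \ref{infinite}, $\pi=\lambda_{T/T_x}$ generates a simple, purely infinite $\Cs$-algebra. It suffices to show that $\Cs_{\lambda_{T/F}}T$ is a quotient of it, that is, to prove the weak containment $\lambda_{T/F}\prec\pi$.

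Choose points $y_j$ in the orbit of $x$ with $y_j\to0$. The indicator functions of the stabilizers $T_{y_j}$ are positive definite coefficients of $\pi$. Along a subsequence they converge pointwise to the indicator function of a subgroup $K$ with $T_0^\circ\leq K\leq F$, so $\lambda_{T/K}\prec\pi$. The two one-sided slopes at $0$ embed $F/T_0^\circ$ in $\Lambda\times\Lambda$, so $F/K$ is an abelian group. Its F{\o}lner sets give unit vectors in $\ell^2(F/K)\subset\ell^2(T/K)$ whose coefficients converge pointwise to the indicator function of $F$. Hence $\lambda_{T/F}\prec\lambda_{T/K}\prec\pi$.
\end{proof}

\section*{AI statement}
This article, including its proofs, was written by an AI language model.

\end{document}
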